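# Quasi-periodic traveling waves for the Euler–Poisson and Green–Naghdi equations in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Nash–Moser theorem for quasi-linear systems with bounded linear frequencies. It shows that the cold-ion Euler–Poisson system and the Serre–Green–Naghdi equations, on an arbitrary flat torus of any dimension, have smooth quasi-periodic traveling waves with any number of frequencies. The waves exist for most values of the Debye length, or of the depth. The wave vectors are only required to have distinct nonzero lengths.

## 1. Statement of the main result

Let $\Gamma\subset\mathbb R^d$, $d\ge1$, be a lattice with dual lattice $\Gamma^*$. Fix $k_1,\dots,k_n\in\Gamma^*$, and let $K$ be the matrix with rows $k_i$. A dispersive system on $\mathbb R^d/\Gamma$, linearized at rest, has solutions of the form $\sum\zeta_i\cos(k_i\cdot x-\Omega(k_i)t)$. We ask whether such a superposition continues to a solution
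$$U(Kx-\omega t),\qquad U\in C^\infty(\mathbb T^n),$$
of the nonlinear system. This is a small divisor problem.

We recall part of its history. KAM theory for PDEs goes back to Kuksin [14] and Wayne [20]. Semilinear equations in higher dimension were treated by Bourgain [4], who developed the method of Craig–Wayne [5], and by Eliasson–Kuksin [7]. For quasi-linear water waves with $d=1$, see [2, 3, 9]. Feola–Montalto–Terracina [10] obtained the first result for an autonomous, dispersive, quasi-linear equation with $d\ge2$. They treat gravity waves, for which $\Omega(j)\approx|j|^{1/2}$, on a generic lattice. Frequencies with a finite limit were treated by Yuan [21], for semilinear equations. Geng–Zhou [12] treated the quasi-geostrophic equation, where $\Omega(j)\to0$ and the perturbation is smoothing once the transport term is straightened. Franzoi–Roulley [11] constructed quasi-periodic waves for the one-dimensional electron Euler–Poisson system with cubic pressure, where $\Omega(j)\approx|j|$.

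These results do not cover the Euler–Poisson system for cold ions
$$\rho_t+\operatorname{div}(\rho u)=0,\qquad u_t+u\cdot\nabla u+\nabla\phi=0,\qquad e^\phi-\kappa\Delta\phi=\rho, \tag{1.1}$$
or the Serre–Green–Naghdi equations
$$h_t+\operatorname{div}(hu)=0,\qquad h\dot u+\nabla\big(\tfrac12h^2+\kappa h^2\ddot h\big)=0. \tag{1.2}$$
Here the dot is $\partial_t+u\cdot\nabla$. The parameter $\kappa>0$ is the squared Debye length in (1.1), and one third of the squared depth in (1.2). Both systems are quasi-linear, and for both
$$\Omega(\kappa,j)=\frac{|j|}{\sqrt{1+\kappa|j|^2}}\longrightarrow\kappa^{-1/2}\qquad\text{as }|j|\to\infty. \tag{1.3}$$
One-phase periodic waves are classical; see [13, 19] for recent studies. Small localized irrotational solutions of (1.1) on $\mathbb R^3$ are global by dispersive decay [8], which is absent on a torus. Smooth solutions of (1.1) can also break down [1].

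To our knowledge, no quasi-periodic wave with two or more phases was known for either system, even for $d=1$. We construct such waves **for every $d$, every $\Gamma$, every $n$ and all wave vectors of distinct nonzero lengths** (Theorems 7.1 and 8.1). They come from an abstract theorem, which we now state.

**Notation.** For $\ell\in\mathbb Z^n$, let $|\ell|$ be the maximum norm, $J\ell=\sum\ell_ik_i$, and $B(N)=\{|\ell|\le N\}$. The unit vectors of $\mathbb Z^n$ are $e_i$. For $j\in\mathbb R^d$, $|j|$ is the Euclidean norm and $\langle j\rangle=(1+|j|^2)^{1/2}$. Frequencies and vectors of $\mathbb C^p$ carry the $\ell^1$ norm. We identify a function on $\mathbb T^n$ with its Fourier coefficients and put $\|f\|=\sum_\ell|f(\ell)|$. The sequence $\mathbf 1_{\ell,a}$ has a single entry $1$, at site $\ell$ in component $a$. Finally, $D(z,\lambda)$ is a complex disc, $I$ is a compact interval, and $\tilde I$ is a complex neighborhood of $I$.

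Consider a system $\mathcal F(\kappa,U)=0$ of $p$ equations for $U(t,y)\in\mathbb R^p$, with $y\in\mathbb R^d/\Gamma$ and $\kappa\in I$.

**Assumption A (Reversibility).** *$\mathcal F$ is a real polynomial in $\kappa$, $U$ and finitely many derivatives of $U$. It has degree at most $q$ in $U$, and $\mathcal F(\kappa,0)=0$. It commutes with $U\mapsto EU(-t,-y)$, where $E$ is a diagonal matrix with entries $\pm1$.*

Write the linearization in divergence form:
$$d\mathcal F(U)h=\mathcal Lh+\sum_\alpha\mathcal Q_\alpha\big(b_\alpha[U]\,h\big). \tag{1.4}$$
The sum is finite, and $\mathcal L,\mathcal Q_\alpha$ are matrix differential operators with constant coefficients. The matrices $b_\alpha[U]$ are polynomials in $\kappa$, $U$ and its derivatives, and vanish at $U=0$. We identify an operator with its symbol, obtained by $\partial_t\mapsto-\mathrm i\sigma$ and $\nabla\mapsto\mathrm ij$.

**Assumption B (Order zero).** *There is an invertible matrix $\mathcal M(\sigma,j)$, holomorphic in $|\Im\sigma|<\frac12$, with*
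$$\mathcal M(-\sigma,-j)=E\mathcal M(\sigma,j)E,\qquad|\mathcal M^{-1}|\le C(1+|\sigma|+|j|)^C.$$
*Each symbol $m$ among $\mathcal M$, $\Lambda:=\mathcal M\mathcal L$ and $m_\alpha:=\mathcal M\mathcal Q_\alpha$ satisfies*
$$|m(\kappa,\sigma,j)|\le C,\qquad|m(\kappa,\sigma,j)-m(\kappa,\sigma,j')|\le C|j-j'|/\langle j\rangle \tag{1.5}$$
*for $\kappa\in\tilde I$, $|\Im\sigma|<\frac12$ and $j,j'\in\Gamma^*$.*

**Assumption C (Bounded frequencies).** *There are monic polynomials $P_j(\kappa,\sigma)$ in $\sigma$, of fixed degree, with coefficients holomorphic in $\tilde I$ and roots of modulus at most $C_0-2$. For $\kappa\in I$, $\sigma\in\mathbb R$ and $j\in\Gamma^*$,*
$$|\Lambda(\kappa,\sigma,j)^{-1}|\le C\max\big(1,|P_j(\kappa,\sigma)|^{-1}\big).$$

**Assumption D (Non-degeneracy).** *The map $\omega^0:I\to\mathbb R^n$ is real analytic, and its components are linearly independent functions. For $\ell\notin\{0,\pm e_1,\dots,\pm e_n\}$, the function $P_{J\ell}(\kappa,\omega^0(\kappa)\cdot\ell)$ does not vanish identically.*

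**Assumption E (Linear solution).** *For each $\kappa\in I$, $\omega_i^0(\kappa)$ is a simple zero of $\det\mathcal L(\kappa,\cdot,k_i)$, and $\mathcal L(\kappa,0,0)$ maps $\ker(E-1)$ onto itself. A real trigonometric polynomial $V^0$ on $\mathbb T^n$ is given, analytic in $\kappa$, with modes $\pm e_i$ only and $V^0(-\theta)=EV^0(\theta)$. Its coefficient at $e_i$ is a nonzero vector of $\ker\mathcal L(\kappa,\omega_i^0,k_i)$.*

**Theorem 1.1.** *Under Assumptions A–E there is $\tau>0$ with the following property. For every $\eta>0$ there are positive constants $\epsilon_*,\gamma,C_1,C_2,\dots$ such that, for $0<\epsilon<\epsilon_*$, there is a Borel set $\mathcal O_\epsilon\subset I$ with $\operatorname{Meas}(I\setminus\mathcal O_\epsilon)\le\eta$. For each $\kappa\in\mathcal O_\epsilon$, the system has a solution*
$$U=\epsilon V(Ky-\omega t),\qquad V\in C^\infty(\mathbb T^n,\mathbb R^p),\quad\omega\in\mathbb R^n,$$
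*with*
$$|\omega-\omega^0|+\|V-V^0\|_{C^m}\le C_m\epsilon\quad(m\ge1),\qquad|\omega\cdot\ell|\ge\gamma|\ell|^{-\tau}\quad(\ell\ne0).$$

**Corollary 1.2.** *For almost every $\kappa\in I$ there is a sequence of such solutions with $\epsilon\to0$, $\omega\to\omega^0$ and $V\to V^0$.*

Two features distinguish this problem from the cases above.

- The perturbation in (1.4) is not compact, and there is no growth of $\Omega$ to dominate it. As $|j|\to\infty$, the linearized operator tends to an operator with variable coefficients that depends on $j/|j|$. We do not reduce it to constant coefficients. We only bound the number of its resonant sites.
- At every scale, the second Melnikov conditions involve infinitely many $j$. We impose them on a finite head only. In the tail, (1.5) and the Diophantine property of $\omega$ bound the number of resonances for all directions at once.

The splitting into head and tail for frequencies with a finite limit is a technique of Yuan [21]. Condition (1.5) is akin to the Töplitz–Lipschitz property of [7]. The multiscale use of Cartan's estimate is due to Bourgain [4]; see [17] for non-self-adjoint matrices. Weierstrass polynomials and resultants are used as in Goldstein–Schlag [15], and the parameter is handled as in Rüssmann [18]. In the applications, Assumption B holds in Lagrangian coordinates, which remove the loss of derivatives as in Ebin–Marsden [6].

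## 2. Iterative Lemma

Let $\Pi V(\theta)=EV(-\theta)$, and let $\mathcal X$ be the space of complex-valued $V$ with $\Pi V=V$. For $z=(\omega,V)$, put $\|z\|=|\omega|+\|V\|$ and
$$\mathcal F_\epsilon(\kappa,z)=\epsilon^{-1}\mathcal F(\kappa,\epsilon V),\qquad\text{with }\ \partial_t=-\omega\cdot\partial_\theta,\quad\nabla=K^T\partial_\theta.$$
This is a polynomial in $\epsilon$, and it lies in $\mathcal X$ when $V$ does. The function $z^0=(\omega^0,V^0)$ solves $\mathcal F_0=0$.

By Assumption D and compactness, there are $\nu\ge1$ and $c_0>0$ with
$$\max_{0\le i\le\nu}|\partial_\kappa^i\omega^0(\kappa)\cdot\ell|\ge2c_0|\ell|\qquad(\kappa\in I,\ \ell\in\mathbb Z^n). \tag{2.1}$$
We use the following constants.

- $c=1/100$ and $\tau=\nu(n+2)$.
- $T_r=(3/2)^r$, which measures the accuracy at step $r$.
- $N_r=e^{r^2}$, which bounds the Fourier support.
- $\lambda_r=\exp(-T_r^c)$, which is the radius of analyticity in $\kappa$.
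- $s[X]$ is the least $s$ with $T_s\ge X$, so that $X\le T_{s[X]}<\frac32X$ for large $X$.
- $r_0$ is large, depending only on the data in Assumptions A–E.
- Given $\eta$, we choose in this order: $R_0$ large, $\gamma$ small, $r_*$ large, and $\epsilon_*$ small.
- $\delta=C\epsilon e^{T_{r_*}}$, which is as small as we wish.

Constants denoted by $C$ depend only on the data in Assumptions A–E.

For an approximate solution $z_r=(\omega_r,V_r)$, let $b_r=(b_{r,\alpha})=(b_\alpha[\epsilon V_r])$. Define the shifted operators
$$\big(L_r(\kappa,\sigma,j)g\big)(\ell)=\Lambda\,g(\ell)+\sum_\alpha m_\alpha\,(b_{r,\alpha}*g)(\ell), \tag{2.2}$$
where the symbols are evaluated at $(\kappa,\ \sigma+\omega_r\cdot\ell,\ j+J\ell)$. Translation by $\ell$ conjugates $L_r(\kappa,\sigma,j)$ to $L_r(\kappa,\sigma+\omega_r\cdot\ell,j+J\ell)$. We call this *covariance*.

A real triple $(\kappa,\sigma,j)$ is called **$s$-regular** if for each $a\in\{1,\dots,p\}$ there is $g$ with
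$$\operatorname{supp}g\subset B(N_s^2),\qquad\|g\|\le e^{T_s/10},\qquad\|L_s(\kappa,\sigma,j)g-\mathbf 1_{0,a}\|\le\tfrac1{10}. \tag{2.3}$$

**Lemma 2.1 (Iterative Lemma).** *For $r\ge r_0$ there are nested families $\mathcal I_r$ of half-open dyadic subintervals of $I$, of a common length in $(\lambda_r^2/200,\lambda_r^2/100]$. Each $\Delta\in\mathcal I_r$ carries a point $\kappa_\Delta\in\Delta$ and a function $z_r(\kappa)$, holomorphic on $D(\kappa_\Delta,2\lambda_r)$ and real for real $\kappa$. The following hold.*

$(1)_r$ *$V_r\in\mathcal X$, $\operatorname{supp}V_r\subset B(N_r)$, and $\|\mathcal F_\epsilon(\kappa,z_r)\|\le\delta e^{-T_r}$.*

$(2)_r$ *$z_r=z^0$ for $r\le r_*$, and $\|z_r-z_{r-1}\|\le\delta e^{-3T_r/5}$ for $r>r_*$.*

$(3)_r$ *For each $\Delta\in\mathcal I_r$ and $j\in\Gamma^*$ there are at most $e^{T_r^c}$ monic polynomials in $\sigma$, of degree at most $T_r^c$. Their coefficients are holomorphic on $D(\kappa_\Delta,\lambda_r^2)$, and their roots have modulus at most $C_0$. Let $\mathcal Z_r(\kappa,j)$ be the set of all these roots. If $\kappa\in\Delta$, $\sigma\in\mathbb R$ and*
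$$\operatorname{dist}(\sigma,\mathcal Z_r(\kappa,j))\ge e^{-\sqrt{T_r}},$$
*then $(\kappa,\sigma,j)$ is $r$-regular.*

$(4)_r$ *The intervals of $\mathcal I_r$ cover $I$ up to a set of measure at most $\eta$.*

Different intervals carry unrelated functions. For $s<r$, objects with index $s$ belong to the ancestor of $\Delta$ in $\mathcal I_s$. Note that $D(\kappa_\Delta,2\lambda_r)$ lies in the disc of radius $\lambda_{r-1}$ about the marked point of the parent. Note also that
$$\#\mathcal Z_s(\kappa,j)\le e^{2T_s^c}. \tag{2.4}$$

By $(1)$, $(2)$ and Cauchy's estimate, on $D(\kappa_\Delta,\lambda_r)$ and for $s\le r$,
$$\begin{gathered}\|b_r\|\le C\epsilon,\qquad|\partial_\kappa\omega_r|+\|\partial_\kappa b_r\|\le C,\qquad|\omega_r-\omega_s|+\|b_r-b_s\|\le e^{-T_s/2},\\ \sum_{i\le\nu+1}|\partial_\kappa^i(\omega_r-\omega^0)|\le C\delta,\qquad\sum_\ell(1+|\ell|)^m|(V_r-V^0)(\ell)|\le C(m)\delta.\end{gathered} \tag{2.5}$$
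In particular (2.1) holds for $\omega_r$ on $\Delta$, with $c_0$ in place of $2c_0$. Also $|\Im(\omega_r\cdot\ell)|\le C\lambda_r|\ell|$. Hence all symbols used below are evaluated in $|\Im\sigma|<\frac14$, where they are uniformly Lipschitz in $(\kappa,\sigma)$.

**The initial steps.** For $r_0\le r\le r_*$, keep all dyadic intervals, choose $\kappa_\Delta$ arbitrarily, and put $z_r=z^0$. Then $(1)_r$ holds because $\|\mathcal F_\epsilon(z^0)\|\le C\epsilon$. For $(3)_r$, take the single polynomial $P_j$ and $g=\Lambda(\kappa,\sigma,j)^{-1}\mathbf 1_{0,a}$. By Assumption C, $\|g\|\le Ce^{C\sqrt{T_r}}\le e^{T_r/10}$. The residual in (2.3) is at most $C\epsilon\|g\|\le\frac1{10}$.

Regularity is stable in the following sense.

**Lemma 2.2.** *Assume $(1)$ and $(2)$ up to step $r$. Let $s\le r$, $\kappa\in\Delta\in\mathcal I_r$, and let $g$ satisfy (2.3). Suppose that $\kappa'\in D(\kappa_\Delta,\lambda_r)$, $\sigma'\in\mathbb C$ and*
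$$|\kappa'-\kappa|+|\sigma'-\sigma|\le e^{-T_s/4},\qquad|j'-j|\le e^{-T_s/4}\langle j\rangle.$$
*Then $\|L_r(\kappa',\sigma',j')g-\mathbf 1_{0,a}\|\le\frac13$.*

*Proof.* Replacing $b_r(\kappa')$ by $b_s(\kappa)$ costs $Ce^{-T_s/4}\|g\|$, by (2.5). After this replacement only sites with $|\ell|\le2N_s^2$ occur. At these sites $\langle j\rangle\le CN_s^2\langle j+J\ell\rangle$. So, by (1.5) and (2.5), the symbols differ from those of $L_s(\kappa,\sigma,j)$ by at most $CN_s^2e^{-T_s/4}$. The total change is at most $CN_s^2e^{-T_s/4+T_s/10}\le\frac15$. ∎

In Sections 3–5 we take $r>r_*$, assume Lemma 2.1 up to step $r-1$, and carry out step $r$.

## 3. The first and second Melnikov conditions

**Lemma 3.1.** *Let $\Delta\in\mathcal I_s$, $T=T_s$ and $\exp(T^{2c})\le|\ell|\le\exp(T^{1/4})$. Let $\mathcal R(\kappa,\sigma)$ be monic in $\sigma$, of degree at most $T^{2c}$. Assume that its coefficients are holomorphic on $D(\kappa_\Delta,\lambda_s^2)$ and its roots have modulus at most $2C_0$. Then the set of $\kappa\in\Delta$ for which $\omega_s(\kappa)\cdot\ell$ is within $3e^{-\sqrt T}$ of a root has measure at most $40|\Delta|e^{-T^{1/5}}$.*

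*Proof.* By (2.1) for $\omega_s$ and Cauchy's estimate, there is $\kappa_1$ with $|\kappa_1-\kappa_\Delta|=\lambda_s^2/100$ and
$$|\omega_s(\kappa_1)\cdot\ell|\ge C^{-1}|\ell|\lambda_s^{2\nu}\ge2C_0+1.$$
Put $f(\kappa)=\mathcal R(\kappa,\omega_s(\kappa)\cdot\ell)$ and $\mu=2T^{2c+1/4}$. Then $|f|\le e^\mu$ on the disc, and $|f(\kappa_1)|\ge1$. On the set in question, $|f|\le3e^{\mu-\sqrt T}$.

Apply Lemma 10.1 with center $\kappa_1$, radius $\lambda_s^2/10$ and $H=T^{1/5}$. Since $H\mu=2T^{0.47}\ll\sqrt T$, our set lies in the exceptional discs. ∎

Three earlier steps will be used:
$$s_1=s[r^5],\qquad s_2=s[r^{30}],\qquad s_3=s[r^{70}],\qquad A_i=T_{s_i}.$$
They satisfy $r_0\le s_i\le C\log r$. We impose the following conditions on $\kappa\in\bigcup\mathcal I_{r-1}$.

**(M0)** For $0<|\ell|\le R_0$ we have $|\omega^0\cdot\ell|\ge2\gamma$. If also $\ell\ne\pm e_i$, then $|P_{J\ell}(\kappa,\omega^0\cdot\ell)|\ge\gamma$.

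**(M1)** For $R_0<|\ell|\le2N_r^2$ and $s=s(\ell):=s[(\log|\ell|)^6]$,
$$|\omega_s\cdot\ell|\ge2|\ell|^{-\tau},\qquad\operatorname{dist}\big(\omega_s\cdot\ell,\ \mathcal Z_s(\kappa,J\ell)\big)\ge e^{-\sqrt{T_s}}.$$

**(M2)** For $T_r^{c/(4n)}\le|\ell|\le2N_r^2$ and $j\in\Gamma^*$ with $|j|\le2e^{A_1}$,
$$\operatorname{dist}\big(\omega_{s_2}\cdot\ell,\ \mathcal Z_{s_2}(\kappa,j+J\ell)-\mathcal Z_{s_2}(\kappa,j)\big)\ge3e^{-\sqrt{A_2}}.$$

In (M1) we have $s\ge r_0$ and $T_s\le r^{13}$. So all three conditions involve only earlier steps.

Subdivide the intervals of $\mathcal I_{r-1}$. Let $\mathcal I_r$ consist of those subintervals that contain a point satisfying (M0)–(M2), and call that point $\kappa_\Delta$.

**Proof of $(4)_r$.** Every point discarded so far violates one of the conditions at some step.

Condition (M1) for a given $\ell$ is the same at every step. There are at most $C\lambda_s^{-2}\le|\ell|$ intervals in $\mathcal I_s$. By Lemma 10.2, the first inequality fails on a set of measure at most $C|\ell|^{1-\tau/\nu}=C|\ell|^{-n-1}$. By Lemma 3.1, the second fails on a set of measure at most $C\exp(T_s^c-T_s^{1/5})\le|\ell|^{-n-1}$. The sum over $|\ell|>R_0$ is at most $\eta/3$.

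For fixed $R_0$, Assumption D shows that (M0) fails on a set of measure at most $\eta/3$ if $\gamma$ is small.

For (M2), take two polynomials from $(3)_{s_2}$, attached to $j+J\ell$ and to $j$. Let their roots be $\sigma_a$ and $\sigma_b'$, and put
$$\mathcal R(\kappa,\sigma)=\prod_{a,b}\big(\sigma-\sigma_a(\kappa)+\sigma_b'(\kappa)\big).$$
Its coefficients are symmetric in each family of roots, hence holomorphic. Lemma 3.1 applies, because
$$A_2^{2c}\le2r^{0.6}\le\log|\ell|\le2r^2+1\le A_2^{1/4}.$$
Summing over $j$, $\ell$ and the pairs of polynomials, (M2) fails on a set of measure at most
$$Ce^{dA_1}N_r^{2n}\exp\big(2A_2^c-A_2^{1/5}\big)\le e^{-r}.$$
Here we used $A_1\le\frac32r^5$ and $A_2^{1/5}\ge r^6$. The sum over $r>r_*$ is at most $\eta/3$. ∎

## 4. Solution of the linearized equation

Fix $\Delta\in\mathcal I_r$ and let $\kappa\in D(\kappa_\Delta,2\lambda_r)$. In this section $\mathcal M$ denotes the multiplier $\mathcal M(\omega_{r-1}\cdot\ell,J\ell)$. Put
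$$\mathcal A(\dot\omega,\dot V)=\mathcal M\,d_z\mathcal F_\epsilon(\kappa,z_{r-1})[\dot\omega,\dot V].$$
Then $\mathcal A(0,\dot V)=L_{r-1}(\kappa,0,0)\dot V$. The operator $L_{r-1}(\kappa,0,0)$ commutes with the isometry $\Pi$.

**Lemma 4.1.** *There is a linear map $G$, independent of $\kappa$, from $\{f\in\mathcal X:\operatorname{supp}f\subset B(N_r)\}$ to $\mathbb C^n\times\mathcal X$, with*
$$\|G\|\le e^{r^{13}},\qquad\|\mathcal AG-1\|\le\tfrac13.$$
*Both $G$ and $\mathcal AG$ increase the radius of the support by at most $(q+1)N_{r-1}$.*

*Proof.* The norm is additive over disjoint sets of modes, so we may treat two groups of modes separately.

*The modes $0,\pm e_i$.* Let $\mathcal X_0\subset\mathcal X$ be the subspace supported on these modes. An element of $\mathcal X_0$ is determined by $f(0)\in\ker(E-1)$ and the vectors $f(e_i)\in\mathbb C^p$.

Let $\mathcal A^0$ be the operator $\mathcal A$ for $\epsilon=0$ and $z=z^0$. We claim that it maps $\mathbb C^n\times\mathcal X_0$ onto $\mathcal X_0$. At the mode $0$ this is part of Assumption E. At $e_i$, up to the invertible factor $\mathcal M$, it acts by
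$$(\dot\omega_i,\dot V(e_i))\mapsto\mathcal L\,\dot V(e_i)+\dot\omega_i\,\partial_\sigma\mathcal L\,V^0(e_i).$$
Since $\omega_i^0$ is a simple zero of $\det\mathcal L$, the range of $\mathcal L$ has codimension one and does not contain $\partial_\sigma\mathcal L\,V^0(e_i)$. This proves the claim.

By compactness of $I$, $\mathcal A^0$ has a right inverse of norm at most $C$. Let $G$ on $\mathcal X_0$ be this inverse at $\kappa_\Delta$. By (2.5), the error is at most $C(\delta+\lambda_r)$.

*The other modes.* For each remaining $\ell\in B(N_r)$ and each $a$, we find $g_{\ell,a}$ with
$$\|L_{r-1}(\kappa,0,0)g_{\ell,a}-\mathbf 1_{\ell,a}\|\le\tfrac13.$$

If $|\ell|\le R_0$, take $g_{\ell,a}=\Lambda(\kappa_\Delta,\omega^0(\kappa_\Delta)\cdot\ell,J\ell)^{-1}\mathbf 1_{\ell,a}$. By (M0) its norm is at most $C/\gamma$. The error is at most $C\gamma^{-1}R_0(\delta+\lambda_r)\le\frac13$.

If $|\ell|>R_0$, let $s=s(\ell)$. By (M1) and $(3)_s$, the triple $(\kappa_\Delta,\omega_s(\kappa_\Delta)\cdot\ell,J\ell)$ is $s$-regular. Moreover,
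$$|\kappa-\kappa_\Delta|+|\omega_{r-1}(\kappa)\cdot\ell-\omega_s(\kappa_\Delta)\cdot\ell|\le|\ell|\big(C\lambda_r+e^{-T_s/2}\big)\le e^{-T_s/4}.$$
Lemma 2.2 at step $r-1$ and covariance give $g_{\ell,a}$. Its norm is at most $e^{r^{13}}$, and it is supported in $\ell+B(N_s^2)\subset\ell+B(N_{r-1})$.

On these modes, put $Gf=\big(0,\ \frac12(1+\Pi)\sum f_a(\ell)g_{\ell,a}\big)$. The statement on supports follows because $b_{r-1}$ is supported in $B(qN_{r-1})$. ∎

**Proof of $(1)_r$ and $(2)_r$.** Let $Q=\lceil T_r\rceil$ and
$$f=-\mathcal M\mathcal F_\epsilon(\kappa,z_{r-1}),\qquad h=G\sum_{l=0}^{Q-1}(1-\mathcal AG)^lf.$$
All supports stay in $B((Q+1)(q+1)N_{r-1})\subset B(N_r)$. Since $T_{r-1}=\frac23T_r$,
$$\|h\|\le Ce^{r^{13}}\delta e^{-T_{r-1}}\le\delta e^{-3T_r/5}.$$
Also $\|\mathcal Ah-f\|\le3^{-Q}\|f\|$. Applying $\mathcal M^{-1}$ gives
$$\|\mathcal F_\epsilon(\kappa,z_{r-1})+d_z\mathcal F_\epsilon(\kappa,z_{r-1})h\|\le N_r^C3^{-T_r}\delta.$$

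The function $h$ is holomorphic in $\kappa$. Replace it by $\frac12\big(h(\kappa)+\overline{h(\bar\kappa)}\big)$, where the bar conjugates the values of functions on $\mathbb T^n$. Both estimates persist, because $\mathcal F$ is real and $z_{r-1}$ is real for real $\kappa$.

Put $z_r=z_{r-1}+h$. Since $\mathcal F_\epsilon$ is a differential polynomial, Taylor's formula gives
$$\|\mathcal F_\epsilon(\kappa,z_r)\|\le N_r^C\big(3^{-T_r}\delta+\delta^2e^{-6T_r/5}\big)\le\delta e^{-T_r}.\qquad∎$$

Now (2.5) holds at step $r$. Together with (M0) and (M1), it gives
$$|\omega_r(\kappa_\Delta)\cdot\ell|\ge\gamma|\ell|^{-\tau}\qquad(0<|\ell|\le2N_r^2). \tag{4.1}$$

## 5. Estimates for the new shifted operators

It remains to prove $(3)_r$. Fix $\Delta\in\mathcal I_r$ and $j\in\Gamma^*$. Write
$$T=T_r,\qquad\kappa_0=\kappa_\Delta,\qquad\omega=\omega_r(\kappa_0),\qquad\beta=e^{-A_2}.$$

If $|\sigma|\ge C_0-1$, then $|\Lambda^{-1}|\le C$, and $g=\Lambda^{-1}\mathbf 1_{0,a}$ satisfies (2.3). Cover the remaining real $\sigma$ by at most $Ce^{A_2}\le e^{T^c}$ intervals $|\sigma-\sigma_0|\le\beta/100$, with $|\sigma_0|\le C_0-1$. We construct one polynomial for each interval. Let
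$$\mathcal D=D(\kappa_0,\lambda_r)\times D(\sigma_0,\beta),\qquad L=L_r(\kappa,\sigma,j).$$

**Step 1. Counting the resonant sites.**

**Lemma 5.1.** *There is a set $\Sigma\subset B(N_r^2)$ with $\#\Sigma\le m_0:=3^nT^{c/4}$ and the following property. For $\ell\in B(N_r^2)\setminus\Sigma$ and each $a$, there is $g_{\ell,a}$, supported in $\ell+B(N_r)$, with*
$$\|g_{\ell,a}\|\le e^{A_2},\qquad\|Lg_{\ell,a}-\mathbf 1_{\ell,a}\|\le\tfrac13\quad\text{for all }(\kappa,\sigma)\in\mathcal D.$$

*Proof.* Put $\sigma_\ell=\sigma_0+\omega\cdot\ell$. On $\mathcal D$, for $\ell\in B(N_r^2)$,
$$|\kappa-\kappa_0|+|\sigma+\omega_r(\kappa)\cdot\ell-\sigma_\ell|\le\beta+C\lambda_rN_r^2\le e^{-A_2/4}. \tag{5.1}$$

*The tail: $|j|\ge e^{A_1}$.* Let $\Sigma$ be the set of $\ell\in B(N_r^2)$ with
$$\operatorname{dist}\big(\sigma_\ell,\mathcal Z_{s_1}(\kappa_0,j)\big)<e^{-\sqrt{A_1}}.$$
The set of roots here does not depend on $\ell$. By (4.1), the numbers $\sigma_\ell$ are separated by at least $\gamma(2N_r^2)^{-\tau}$. This exceeds $2e^{-\sqrt{A_1}}$, because $\sqrt{A_1}\ge r^{5/2}$. So each root accounts for at most one site, and (2.4) gives $\#\Sigma\le e^{2A_1^c}\le m_0$.

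For $\ell\notin\Sigma$, the triple $(\kappa_0,\sigma_\ell,j)$ is $s_1$-regular. Since $|J\ell|\le CN_r^2\le e^{-A_1/4}|j|$, Lemma 2.2 applies with $j'=j+J\ell$, by (5.1). Covariance gives $g_{\ell,a}$.

*The head: $|j|<e^{A_1}$.* Let $\Sigma$ be the set of $\ell\in B(N_r^2)$ with
$$\operatorname{dist}\big(\sigma_\ell,\mathcal Z_{s_2}(\kappa_0,j+J\ell)\big)<e^{-\sqrt{A_2}}.$$
For $\ell\notin\Sigma$ we get $g_{\ell,a}$ from $(3)_{s_2}$, (5.1), Lemma 2.2 and covariance.

Let $\ell,\ell'\in\Sigma$. By (2.5), $|\omega-\omega_{s_2}(\kappa_0)|\,|\ell-\ell'|\le e^{-\sqrt{A_2}}$. Hence $\omega_{s_2}(\kappa_0)\cdot(\ell-\ell')$ is at distance less than $3e^{-\sqrt{A_2}}$ from
$$\mathcal Z_{s_2}(\kappa_0,j+J\ell)-\mathcal Z_{s_2}(\kappa_0,j+J\ell').$$
Since $|j+J\ell'|\le2e^{A_1}$, condition (M2) forces $|\ell-\ell'|<T^{c/(4n)}$. Thus $\#\Sigma\le m_0$. ∎

**Step 2. Reduction to a small matrix.** Let $Q=\lceil T\rceil$ and $W=(Q+1)(q+1)N_r$. Then $(m_0+1)W\le N_r^2$. So for some integer $0\le i\le m_0$, the shell $iW<|\ell|\le(i+1)W$ misses $\Sigma$. Put
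$$S=\{0\}\cup\big(\Sigma\cap B(iW)\big).$$

Consider the real $\sigma_1$ for which some $\ell\in S$ satisfies
$$\operatorname{dist}\big(\sigma_1+\omega\cdot\ell,\ \mathcal Z_{s_3}(\kappa_0,j+J\ell)\big)<e^{-\sqrt{A_3}}.$$
They form a set of measure at most $2(m_0+1)\exp(2A_3^c-\sqrt{A_3})$. This is less than $\beta/100$, since $\sqrt{A_3}\ge r^{35}$. Choose $\sigma_1$ outside this set with $|\sigma_1-\sigma_0|\le\beta/100$.

For $\ell\in S$, we obtain from $(3)_{s_3}$ and Lemma 2.2 vectors $g_{\ell,a}$, supported in $\ell+B(N_r)$, with
$$\|g_{\ell,a}\|\le e^{A_3/10},\qquad\|L_r(\kappa_0,\sigma_1,j)g_{\ell,a}-\mathbf 1_{\ell,a}\|\le\tfrac13. \tag{5.2}$$

Define $G\mathbf 1_{\ell,a}=g_{\ell,a}$ for $\ell\in B((i+1)W)$, using (5.2) on $S$ and Lemma 5.1 elsewhere. The map $G$ does not depend on $(\kappa,\sigma)$. Let $R=1-LG$, let $\pi$ be the restriction to $S$, and let $\pi^\perp=1-\pi$. On $\mathcal D$,
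$$\|R\pi^\perp\|\le\tfrac13,\qquad\|R\pi\|\le Ce^{A_3/10}.$$
Each application of $R$ moves the support by at most $(q+1)N_r$. By the choice of $W$, the operators
$$Y=\sum_{l=0}^{Q-1}(\pi^\perp R)^l\pi,\qquad Z=\pi-\pi RY$$
are therefore well defined, and the range of $GY$ is supported in $B(N_r^2)$. Telescoping the sum gives
$$LGY=(1-\pi^\perp R-\pi R)Y=Z-(\pi^\perp R)^Q\pi. \tag{5.3}$$
On $\mathcal D$ we have
$$\|GY\|\le e^{A_3},\qquad\|Z\|\le e^{A_3},\qquad\|(\pi^\perp R)^Q\pi\|\le3^{-T}e^{A_3}. \tag{5.4}$$

Regard $Z$ as a square matrix of size $m=p\,\#S\le p(m_0+1)$. It is holomorphic on $\mathcal D$. At $(\kappa_0,\sigma_1)$, (5.2) gives $\|R\pi\|\le\frac13$, and hence
$$\|Z-1\|\le\tfrac13+\tfrac19+\cdots=\tfrac12.$$

**Step 3. The polynomial.** Put $\mu=T^{c/2}$, so that $\mu\ge2mA_3$. By Step 2,
$$|\det Z|\le e^\mu\ \text{ on }\mathcal D,\qquad|\det Z(\kappa_0,\sigma_1)|\ge2^{-m}\ge e^{-\mu}.$$
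Lemma 10.3 gives a monic polynomial $P$ of degree at most $C\mu\le T^c$, with roots in $D(\sigma_0,\beta)$. Its coefficients are holomorphic on the disc about $\kappa_0$ of radius $\lambda_re^{-C\mu}\ge\lambda_r^2$.

Let $\kappa\in\Delta$ and $|\sigma-\sigma_0|\le\beta/100$, with $\sigma$ at distance at least $e^{-\sqrt T}$ from the roots of $P$. Then
$$|\det Z|\ge e^{-C\mu}|P|\ge e^{-C\mu\sqrt T}.$$
By Cramer's rule, $\|Z^{-1}\|\le e^{T/20}$. Take $g=GYZ^{-1}\mathbf 1_{0,a}$. By (5.3) and (5.4),
$$\|g\|\le e^{A_3+T/20}\le e^{T/10},\qquad\|Lg-\mathbf 1_{0,a}\|\le3^{-T}e^{A_3+T/20}\le\tfrac1{10}.$$
So $(\kappa,\sigma,j)$ is $r$-regular. This proves $(3)_r$ and completes the proof of Lemma 2.1. ∎

## 6. Proof of the main theorem

**Proof of Theorem 1.1.** Let $\mathcal O_\epsilon=\bigcap_r\bigcup\mathcal I_r$. By $(4)_r$, its complement in $I$ has measure at most $\eta$.

For $\kappa\in\mathcal O_\epsilon$, properties $(1)_r$ and $(2)_r$ show that $z_r(\kappa)$ converges in $\mathbb R^n\times C^m$, for every $m$, to a solution of $\mathcal F_\epsilon=0$. The distance to $z^0$ is bounded by (2.5), where $\delta/\epsilon$ is a constant depending on $\eta$. Finally, $|\omega_r(\kappa)-\omega_r(\kappa_\Delta)|\le C\lambda_r$ for $\kappa\in\Delta\in\mathcal I_r$. So (4.1) passes to the limit. ∎

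**Proof of Corollary 1.2.** Take $\eta=2^{-m}$, and choose $\epsilon_m<\min(\epsilon_*,1/m)$ so small that the corresponding constant satisfies $C_m\epsilon_m\le1/m$. By the Borel–Cantelli lemma, almost every $\kappa$ lies in all but finitely many of the sets $\mathcal O_{\epsilon_m}$. ∎

## 7. Application to the Euler–Poisson system

**Theorem 7.1.** *Let $d\ge1$, let $\Gamma\subset\mathbb R^d$ be any lattice, and let $k_1,\dots,k_n\in\Gamma^*$ satisfy $0<|k_1|<\dots<|k_n|$. Fix nonzero real numbers $\zeta_1,\dots,\zeta_n$, a compact interval $I\subset(0,\infty)$, and $\eta>0$.*

*For every sufficiently small $\epsilon>0$, and all $\kappa\in I$ outside a set of measure at most $\eta$, system (1.1) has a global smooth solution on $\mathbb R^d/\Gamma$ which is a function of $\vartheta=Kx-\omega t\in\mathbb T^n$. The vector $\omega$ is Diophantine, $\omega_i=\Omega(\kappa,k_i)+O(\epsilon)$, and in every $C^m(\mathbb T^n)$,*
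$$\rho=1+\epsilon\sum_i\zeta_i\cos\vartheta_i+O(\epsilon^2),\qquad u=\epsilon\sum_i\zeta_i\,\Omega(\kappa,k_i)\frac{k_i}{|k_i|^2}\cos\vartheta_i+O(\epsilon^2). \tag{7.1}$$
*The implied constants may depend on $\eta$. If $n>d$, the solution is not steady in any uniformly moving frame.*

*Proof.* **Lagrangian form.** Let $X(t,y)=y+\xi(t,y)$, and let $F=1+\nabla\xi$ be its Jacobian matrix in $y$. Take $U=(\xi,v)\in\mathbb R^{d+1}$, put $w=v-v_{tt}$, and consider
$$\begin{aligned}\mathcal F_1&=(1+w)F^T\xi_{tt}+\nabla w,\\ \mathcal F_2&=(1+w)\det F-1+\kappa\operatorname{div}(\operatorname{adj}F\ \xi_{tt}).\end{aligned} \tag{7.2}$$
Given a small solution of $\mathcal F=0$, define
$$\rho\circ X=1/\det F,\qquad u\circ X=\xi_t,\qquad\phi\circ X=\log(1+w).$$
The continuity equation then holds. The equation $\mathcal F_1=0$ says that $\xi_{tt}=-(\nabla\phi)\circ X$. By Piola's identity,
$$\operatorname{div}_y(\operatorname{adj}F\ f\circ X)=\det F\,(\operatorname{div}f)\circ X,$$
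the equation $\mathcal F_2=0$ is the Poisson equation. So (1.1) holds.

**Assumption A** holds with $E=\operatorname{diag}(-1,\dots,-1,1)$.

**Assumption B.** Write $\mathscr D$ for any operator $h\mapsto\sum_{a\le2}\partial_t^a(b_ah)$ whose coefficients $b_a$ are differential polynomials in $U$. We claim that
$$d\mathcal F_1h=\mathscr Dh+\nabla(\mathscr Dh),\qquad d\mathcal F_2h=\mathscr Dh+\operatorname{div}(\mathscr Dh). \tag{7.3}$$

The last term of $\mathcal F_2$ equals $\kappa\operatorname{tr}(\operatorname{adj}F\,\nabla\xi_{tt})$, by Piola's identity. So every term of $d\mathcal F_2h$ puts at most one space derivative and two time derivatives on $h$. Leibniz's rule gives the second formula.

In $d\mathcal F_1h$, apart from a gradient, only one term puts a space derivative on $h$. With $f=(1+w)\xi_{tt}$ and $h=(h_\xi,h_v)$, it is
$$(\nabla h_\xi)^Tf=\nabla(f\cdot h_\xi)-(\nabla f)^Th_\xi.$$
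This proves the first formula.

Now take
$$\mathcal M=\frac1{1+\sigma^2}\begin{pmatrix}(1+jj^T)^{-1/2}&0\\0&\langle j\rangle^{-1}\end{pmatrix},\qquad(1+jj^T)^{-1/2}=1-\frac{jj^T}{\langle j\rangle(1+\langle j\rangle)}.$$
Note that $(1+jj^T)^{-1/2}j=j/\langle j\rangle$. By (7.3), the entries of $\mathcal M$, $\Lambda$ and $m_\alpha$ are linear combinations, with coefficients polynomial in $\kappa$, of products
$$\frac{\sigma^a}{1+\sigma^2}\,\chi(j),\qquad a\le2,\quad|\chi|\le C,\quad|\nabla\chi|\le C\langle j\rangle^{-1}.$$
This gives (1.5). The other requirements on $\mathcal M$ are clear.

**Assumption C.** We have
$$\mathcal L=\begin{pmatrix}-\sigma^2&\mathrm i(1+\sigma^2)j\\ \mathrm i(1-\kappa\sigma^2)j^T&1+\sigma^2\end{pmatrix}.$$
With $P_j=\sigma^{2d-2}\big(\sigma^2-\Omega(\kappa,j)^2\big)$, it follows that
$$\det\Lambda=(-1)^d\,\frac{1+\kappa|j|^2}{1+|j|^2}\,\frac{P_j}{(1+\sigma^2)^d}. \tag{7.4}$$
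Since $\Lambda$ is bounded, Cramer's rule gives Assumption C.

**Assumption D.** Put $\omega_i^0=\Omega(\kappa,k_i)=(\kappa+|k_i|^{-2})^{-1/2}$. The functions $(\kappa+a)^{-1/2}$, $a>0$, are linearly independent on $I$, because their analytic continuations have distinct singular points.

Suppose that $P_{J\ell}(\kappa,\omega^0\cdot\ell)\equiv0$. By analyticity, either $\omega^0\cdot\ell\equiv0$, or $J\ell\neq0$ and $\omega^0\cdot\ell\equiv\pm\Omega(\kappa,J\ell)$. Linear independence gives $\ell=0$ in the first case and $\ell=\pm e_i$ in the second.

**Assumption E.** The zeros $\omega_i^0$ are simple by (7.4), and $\mathcal L(\kappa,0,0)=\operatorname{diag}(0,\dots,0,1)$. Take $V^0=(\xi^0,v^0)$ with
$$\xi^0=-\sum_i\zeta_i\frac{k_i}{|k_i|^2}\sin\theta_i,\qquad v^0=\sum_i\frac{\zeta_i\cos\theta_i}{(1+\kappa|k_i|^2)\big(1+(\omega_i^0)^2\big)}.$$

**Return to Eulerian variables.** Theorem 1.1 gives a solution of (7.2) which is a function of $\theta=Ky-\omega t$. For small $\epsilon$, the map $X(t,\cdot)$ is a diffeomorphism of $\mathbb R^d/\Gamma$, and $\Psi(\theta)=\theta+K\xi(\theta)$ is a diffeomorphism of $\mathbb T^n$. Since
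$$KX-\omega t=\Psi(Ky-\omega t),$$
the Eulerian fields are smooth functions of $\vartheta$. Their profiles are the Lagrangian ones composed with $\Psi^{-1}=\mathrm{id}+O(\epsilon)$. Expanding $1/\det F$ and $\xi_t$ gives (7.1).

Suppose that $\rho$ is steady in a frame moving with velocity $\mathbf c$. Since $\omega$ is rationally independent, $(K\mathbf c-\omega)\cdot\partial_\vartheta\rho=0$ on all of $\mathbb T^n$. The coefficients of $\rho$ at the modes $e_i$ are nonzero, so $\omega=K\mathbf c$. If $n>d$, there is $\ell\ne0$ with $J\ell=0$. Then $\omega\cdot\ell=\mathbf c\cdot J\ell=0$, a contradiction. ∎

## 8. Application to the Serre–Green–Naghdi equations

**Theorem 8.1.** *Theorem 7.1 holds for system (1.2), with $h$ in place of $\rho$.*

*Proof.* Take $U=(\xi,w)$ and
$$\begin{aligned}\mathcal F_1&=(1+w)F^T\xi_{tt}+\nabla\big(w+\tfrac12w^2+\kappa(1+w)^2w_{tt}\big),\\ \mathcal F_2&=(1-\partial_t^2)\big((1+w)\det F-1\big).\end{aligned}$$
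On functions of $Ky-\omega t$, the operator $1-\partial_t^2$ has symbol $1+(\omega\cdot\ell)^2$ and is injective. So $\mathcal F_2=0$ means that $1+w=1/\det F$. Put $h\circ X=1+w$ and $u\circ X=\xi_t$. Then mass is conserved, $\ddot h\circ X=w_{tt}$, and $\mathcal F_1=0$ is the second equation of (1.2).

Assumption A holds with the same $E$. The structure (7.3) holds for the same reasons as before, so Assumption B holds with the same $\mathcal M$. Now
$$\mathcal L=\begin{pmatrix}-\sigma^2&\mathrm i(1-\kappa\sigma^2)j\\ \mathrm i(1+\sigma^2)j^T&1+\sigma^2\end{pmatrix},$$
which again gives (7.4). Hence Assumptions C and D hold. Assumption E holds with the same $\xi^0$ and with $w^0=\sum\zeta_i\cos\theta_i$. The return to Eulerian variables is unchanged. ∎

## 9. Final remarks

There are countably many choices of wave vectors in $\Gamma^*$. So Corollary 1.2 shows that, on any given torus and for almost every $\kappa>0$, both systems have arbitrarily small quasi-periodic traveling waves for *every* finite family of wave vectors with distinct nonzero lengths.

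We do not prove linear stability, since the linearized operator is never reduced to constant coefficients. Wave vectors of equal length, such as those of standing waves, violate Assumption D and are not covered. Ions with nonzero pressure are not covered either, because their frequencies are unbounded.

## 10. Appendices

The first two lemmas are classical.

**Lemma 10.1** (Cartan; [16, Lecture 11, Theorem 4]). *Let $f$ be holomorphic on $D(z_0,6\lambda)$, with $|f|\le e^\mu$ and $|f(z_0)|\ge e^{-\mu}$, where $\mu\ge1$. For $H\ge1$, we have $|f|\ge e^{-CH\mu}$ on $D(z_0,\lambda)$, outside a family of discs whose radii have sum at most $\lambda e^{-H}$. The constant $C$ is absolute.*

**Lemma 10.2** ([18, Theorem 17.1]). *Let $f$ be a real function on an interval of length at most $1$. Assume that $\|f\|_{C^{\nu+1}}\le C$ and that $\max_{0\le i\le\nu}|f^{(i)}|\ge c_0$ at every point. Then $\operatorname{Meas}\{|f|\le t\}\le C't^{1/\nu}$, where $C'$ depends only on $C,c_0,\nu$.*

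The last lemma is a quantitative form of the Weierstrass preparation theorem; compare [15].

**Lemma 10.3.** *Let $f$ be holomorphic on $D(\kappa_0,\lambda)\times D(\sigma_0,\beta)$, with $\beta\le1$ and $|f|\le e^\mu$, $\mu\ge1$. Assume that $|f(\kappa_0,\sigma_1)|\ge e^{-\mu}$ for some $|\sigma_1-\sigma_0|\le\beta/100$. Then there is a monic polynomial $P(\kappa,\sigma)$ in $\sigma$, of degree at most $C\mu$, with roots in $D(\sigma_0,\beta)$ and coefficients holomorphic on $D(\kappa_0,\lambda e^{-C\mu})$. On this disc,*
$$|f|\ge e^{-C\mu}|P|\qquad\text{for }|\sigma-\sigma_0|\le\beta/100.$$

*Proof.* Apply Lemma 10.1 to $f(\kappa_0,\cdot)$, with center $\sigma_1$, radius $\beta/10$ and $H=3$. It gives a circle about $\sigma_1$, of radius between $\beta/20$ and $\beta/10$, on which $|f(\kappa_0,\cdot)|\ge2e^{-C'\mu}$. By Jensen's formula, this circle encloses at most $C\mu$ zeros.

By Schwarz's lemma,
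$$|f(\kappa,\sigma)-f(\kappa_0,\sigma)|\le2e^\mu|\kappa-\kappa_0|/\lambda.$$
So for $|\kappa-\kappa_0|<\lambda e^{-C\mu}$ we have $|f|\ge e^{-C'\mu}$ on the circle, and the number of enclosed zeros is constant.

Let $P$ be the monic polynomial with these zeros. Their power sums are contour integrals, so the coefficients of $P$ are holomorphic in $\kappa$. The quotient $f/P$ has no zeros inside the circle, and $|P|\le1$ on it. By the minimum principle, $|f/P|\ge e^{-C'\mu}$ inside the circle, and in particular for $|\sigma-\sigma_0|\le\beta/100$. ∎
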